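\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\UCom}{\mathrm{UCom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
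\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Rational ultracommutative rings by relative Kan extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balderrama, Davies and Linskens proved that rational ultracommutative rings are classified by their geometric fixed points, together with the inflations and geometric norms between them. We give a simpler proof. It applies to every global family and every choice of norms, and inverts only the orders of the groups in the family.

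The inverse to the geometric fixed points functor is a single relative right Kan extension. We compute it from the fact that spans of finite groupoids form the free commutative monoid on the connected spans.
\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{ultracommutative ring} \cite[\S5]{Sch18} represents a multiplicative cohomology theory with coherent power operations, defined for all groups of equivariance at once. We consider only finite groups. Such a ring $E$ supplies a genuine $G$-spectrum $E_G$ for each $G$, and hence an $\mathbf E_\infty$ ring $\Phi^GE$ of geometric fixed points. Two kinds of map connect these rings. A surjection $G\twoheadrightarrow K$ gives an \emph{inflation} $\Phi^KE\to\Phi^GE$. An inclusion $H\subset G$ gives a \emph{geometric norm} $\Phi^HE\to\Phi^GE$, obtained by applying $\Phi^G$ to the norm map $N_H^GE_H\to E_G$.

Balderrama, Davies and Linskens \cite{BDL} showed that a rational ultracommutative ring amounts to exactly this data, as Wimmer had conjectured in his thesis. They also allow the groups to range over a global family $\cF$ and the norms over a class $\cN$ of homomorphisms, which gives a category $\UCom^\cN_\cF$ (Definition~\ref{def:ucom}). Write $\cG_\cF$ for the category of groupoids $BG$ with $G\in\cF$, and $\cE_\cF$ for its subcategory of maps induced by surjections. The purpose of this article is to give a simpler proof of their theorem.

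\begin{theoremalph}[{\cite[Ths.~A, 4.7 and 5.3]{BDL}}]\label{thm:main}
For every global family $\cF$ and choice of norms $\cN$ there is a functor
\[
\Phi\colon\UCom^\cN_\cF\to\Fun(\Span(\cG_\cF,\cE_\cF,\cN),\CAlg).
\]
The diagram $\Phi E$ has value $\Phi^GE$ at $BG$. Backwards maps act on it by inflations, and forwards maps by geometric norms. If the order of each group in $\cF$ is a unit in a subring $R\subset\Q$, then $\Phi$ induces an equivalence on $R$-local objects:
\[
\UCom^\cN_{\cF,R}\simeq\Fun(\Span(\cG_\cF,\cE_\cF,\cN),\CAlg_R).
\]
\end{theoremalph}

Rational ultracommutative rings are the case in which $\cF$ contains all finite groups, $\cN$ consists of the faithful maps, and $R=\Q$.

Wimmer proved the analogue for a fixed group by comparing monads, which requires the geometric fixed points of free algebras \cite{Wim}. The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{BDL}, which has four stages.
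\begin{enumerate}
\item Geometric fixed points are made natural using Yuan's extension of the functoriality of equivariant spectra beyond spans.
\item A second diagram of categories is built on all spans of finite groupoids, and its values are found by three Beck--Chevalley arguments.
\item The partially lax limit of this diagram is rewritten using envelopes and factorization systems on span categories.
\item A span category is identified with a cocartesian operad, by a criterion from forthcoming work of Cnossen.
\end{enumerate}
The proof below needs none of these. In particular it does not construct the second diagram, which is of independent interest.

Here is the idea. An object of $\UCom^\cN_\cF$ is a section of a fibration over a category $\cB$ of spans of finite groupoids. An object on the other side is, by definition, a functor on $\Span(\cG_\cF,\cE_\cF,\cN)\times\bF_*$, where $\bF_*$ is the category of finite pointed sets. These two index categories are compared by
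\[
j\colon\Span(\cG_\cF,\cE_\cF,\cN)\times\bF_*\to\cB,\qquad (M,S_+)\mapsto M\times S.
\]
In \S\ref{sec:phi} we define $\Phi$ by restricting along $j$ and localizing each fiber. To go back we take a relative right Kan extension along $j$, whose value at a groupoid $X$ is governed by the functor $\Map_\cB(X,j(-))$. A span out of $X$ is a disjoint union of connected spans, and each connected span has an image in $X$. This says that $\Map_\cB(X,j(-))$ is a \emph{free} diagram of commutative monoids, with the subgroups of $X$ as generators (\S\ref{sec:extend}). So the Kan extension at $X$ involves only the subgroups of $X$. The classical splitting of $G$-spectra away from $|G|$ then evaluates it, and the theorem follows (\S\ref{sec:rational}). In \S\ref{sec:variants} we note that the same proof handles global spectra and normed $G$-ring spectra.

Several ingredients are borrowed. The classical splitting, the image factorization and the insight that a right Kan extension lies behind the theorem are all present in \cite{BDL}, where the extension is applied to a diagram of categories. Restriction along a functor like $j$, inverted by right Kan extension, is how Bachmann and Hoyois treat spans whose only norms are fold maps \cite[App.~C]{BH}. It is also well known that one gets coherence by viewing $\Phi^G$ as a localization and using the initiality of $\Sp$; see for instance \cite[App.~A]{Sch26}. Our contribution is the freeness statement, Lemma~\ref{lem:free}, as a means of computing the inverse of $\Phi$ directly on sections.

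\subsection*{Notation and conventions}
``Category'' means $\infty$-category. We mostly keep the notation of \cite{BDL}.
\begin{itemize}
\item $\cS$ denotes spaces, $\bG\subset\cS$ finite groupoids, and $\cG\subset\bG$ the connected ones. Pullbacks of groupoids are formed in $\cS$.
\item A map in $\cG$ is \emph{full} if it is surjective on $\pi_1$, that is, if its fibers are connected. These maps form the subcategory $\cE$. A map in $\bG$ is \emph{faithful} if its fibers are discrete.
\item $\cO_X^\simeq$ is the groupoid of faithful maps $f\colon M\to X$ with $M$ connected. For $X=BG$ it is the disjoint union of the $BW_GH$ over the conjugacy classes of subgroups $H\subset G$.
\item A \emph{global family} $\cF$ is a class of finite groups closed under isomorphism and subgroups. A subscript $\cF$ restricts to groupoids with isotropy groups in $\cF$.
\item In $\Span(-,-,-)$ the second entry lists the backwards maps and the third the forwards maps. With $\bF$ the category of finite sets, $\bF_*=\Span(\bF,\mathrm{inj},\bF)$. Its backwards maps are the inert maps.
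\item $\CAlg=\CAlg(\Sp)$. A spectrum is \emph{$R$-local} if its homotopy groups are $R$-modules, and $\CAlg_R\subset\CAlg$ is the full subcategory of $R$-local rings.
\item Cocartesian transport along a map $u$ is written $u_!$.
\end{itemize}

\section{Recollections on equivariant spectra and normed rings}\label{sec:review}

Bachmann and Hoyois \cite[\S9]{BH} construct a finite product-preserving functor
\[
\Sp_\bullet\colon\Span(\bG,\bG,\bG)\to\Cat,\qquad
(X\xleftarrow{f}Z\xrightarrow{g}Y)\mapsto g_\otimes f^*,
\]
whose value at $BG$ is the category of genuine $G$-spectra. Here $f^*$ is restriction; it preserves colimits and has a right adjoint $f_*$. The functor $g_\otimes$ is the smash product when $g$ is a fold map, and the Hill--Hopkins--Ravenel norm when $g$ is induced by a subgroup inclusion. When $g$ is the projection $M=BG\to *$, it is the geometric fixed points functor, which we write $\Phi^M$.

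We use four classical facts; see \cite[Ch.~II]{LMS} and \cite[\S3.3]{Sch18}. In them $M$, $N$ and $Z$ are connected.
\begin{enumerate}[label=(P\arabic*),ref=P\arabic*]
\item\label{P1} $\Phi^M\colon\Sp_M\to\Sp$ is symmetric monoidal and has a fully faithful right adjoint $\iota_M$. If $h\colon Z\to M$ is faithful and not an equivalence, then $h^*\iota_M=0$ and $\Phi^Mh_*=0$.
\item\label{P2} The functors $\Phi^Mf^*$, for $(f\colon M\to X)\in\cO_X^\simeq$, are jointly conservative on $\Sp_X$.
\item\label{P3} If $q\colon Z\to M$ is full, then $\Phi^Zq^*\simeq\Phi^M$.
\item\label{P4} (Double coset formula.) For faithful $f\colon M\to X$ and $g\colon N\to X$, the canonical map $g^*f_*\to(\pr_N)_*\pr_M^*$ associated with $N\times_XM$ is an equivalence.
\end{enumerate}

A \emph{choice of norms} for $\cF$ is a wide subcategory $\cN\subset\cG_\cF$ whose finite coproduct completion $\bN\subset\bG_\cF$ is stable under pullback along maps in $\bG_\cF$. Thus a map lies in $\bN$ when each component of its source maps to a component of its target by a map in $\cN$. Fix $\cF$ and $\cN$, and put
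\[
\cB=\Span(\bG_\cF,\bG_\cF,\bN),\qquad \cC=\Span(\cG_\cF,\cE_\cF,\cN).
\]
The pullback of a connected groupoid along a full map is connected, so $\cC$ is a subcategory of $\cB$. Let $p\colon\cX\to\cB$ be the cocartesian fibration classified by $\Sp_\bullet$. A section $E$ of $p$ has values $E_X\in\Sp_X$, and a structure map $u_!E_X\to E_Y$ for each $u\colon X\to Y$ in $\cB$.

\begin{mydef}[{\cite[\S2]{BDL}}]\label{def:ucom}
The category $\UCom^\cN_\cF$ consists of those sections $E$ of $p$ for which $g^*E_X\to E_Y$ is an equivalence whenever $g\colon Y\to X$ is faithful. Such an $E$ is \emph{$R$-local} if $\Phi^ME_M$ is $R$-local for all $M\in\cG_\cF$.
\end{mydef}

By isotropy separation, $R$-locality is equivalent to the equivariant homotopy groups of $E$ being $R$-modules. For all finite groups and faithful norms, Lenz, Linskens and P\"utzst\"uck identify $\UCom^\cN_\cF$ with the homotopy theory of Schwede's ultracommutative rings \cite[Th.~E]{LLP}. As in \cite{BDL}, we work with Definition~\ref{def:ucom} throughout.

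\section{The geometric fixed points functor}\label{sec:phi}

Put $\cJ=\cC\times\bF_*$. The product functor $\cG_\cF\times\bF\to\bG_\cF$ preserves the pullbacks used to compose spans and takes $\cN\times\bF$ into $\bN$. It therefore induces
\[
j\colon\cJ\to\cB,\qquad(M,S_+)\mapsto M\times S.
\]
Since $\Sp_{M\times S}\simeq\prod_S\Sp_M$, the composite $\Sp_\bullet\circ j$ is a functor $\cC\to\CAlg(\Cat)$. It sends $M$ to $\Sp_M$ with its smash product.

\begin{lemma}\label{lem:natural}
The functors $\Phi^M$ are the components of a natural transformation from this functor $\cC\to\CAlg(\Cat)$ to the constant functor at $\Sp$.
\end{lemma}

\begin{proof}
For a map $v=(M\xleftarrow{q}Z\xrightarrow{g}M')$ in $\cC$, functoriality of $\Sp_\bullet$ and (\ref{P3}) give
\begin{equation}\label{eq:compatible}
\Phi^{M'}v_!=\Phi^{M'}g_\otimes q^*\simeq\Phi^Zq^*\simeq\Phi^M.
\end{equation}
Let $W_M$ be the class of maps inverted by $\Phi^M$. It is closed under smash products, and $v_!W_M\subset W_{M'}$ by \eqref{eq:compatible}. Localizing a category at a class of maps is functorial and preserves finite products \cite[Pr.~4.1.7.2]{HA}. So we obtain a functor $L\colon\cC\to\CAlg(\Cat)$ with $L(M)=\Sp_M[W_M^{-1}]$, and a natural transformation $\Sp_M\to L(M)$.

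By (\ref{P1}), $\Phi^M$ induces a symmetric monoidal equivalence $L(M)\simeq\Sp$. By \eqref{eq:compatible}, each $L(v)$ is an equivalence. Hence $L$ factors through the component of $\Sp$ in the core of $\CAlg(\Cat)$. This component is contractible, because $\Sp$ is initial among presentably symmetric monoidal stable categories \cite[Pr.~4.8.2.18, Cor.~4.8.2.19]{HA}. So $L$ is constant.
\end{proof}

Initiality also shows that there is only one symmetric monoidal equivalence $\Phi^{M'}v_!\simeq\Phi^M$, so the lemma involves no choices.

Unstraightening gives a functor $\varphi\colon j^*\cX\to\cC\times\Sp^\otimes$ over $\cJ$ that preserves cocartesian edges. For any section $E$ of $p$, define
\[
\Phi E=\varphi\circ Ej,
\]
a section of $\cC\times\Sp^\otimes\to\cJ$. By the definition of $\CAlg$, the category $\Fun(\cC,\CAlg)$ is the full subcategory of those sections that send the inert maps of each $\{M\}\times\bF_*$ to cocartesian edges. For such a section $A$ we write $A(M)$ for the spectrum $A(M,1_+)$.

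\begin{prop}\label{prop:functor}
This construction restricts to a functor $\Phi\colon\UCom^\cN_\cF\to\Fun(\cC,\CAlg)$ with the properties listed in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
The functor $j$ sends inert maps to backwards inclusions of summands. These are faithful, so $\Phi E$ lies in $\Fun(\cC,\CAlg)$. Its value at $M$ is $\Phi^ME_M$. A map $v\colon M\to M'$ acts by
\[
\Phi^ME_M\simeq\Phi^{M'}v_!E_M\to\Phi^{M'}E_{M'},
\]
which is the definition of inflation for backwards $v$, and of the geometric norm for forwards $v$.
\end{proof}

We need two more pieces of notation. First, an object $f\colon M\to X$ of $\cO_X^\simeq$ determines a backwards map $\bar f\colon X\to M$ in $\cB$. These maps form a functor $\cO_X^\simeq\to\cB_{X/}$, and $f\mapsto M$ is a functor $\cO_X^\simeq\to\cC$. Transport along the $\bar f$, followed by Lemma~\ref{lem:natural}, gives
\[
\Phi_X\colon\Sp_X\to\Fun(\cO_X^\simeq,\Sp),\qquad(\Phi_Xz)(f)=\Phi^Mf^*z.
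\]
We write $A|_X\colon\cO_X^\simeq\to\Sp$ for the restriction $f\mapsto A(M)$ of $A\in\Fun(\cC,\CAlg)$.

Second, a map of cocartesian fibrations that preserves cocartesian edges and has fiberwise right adjoints has a right adjoint relative to the base \cite[dual of Pr.~7.3.2.6]{HA}. So $\varphi$ has a relative right adjoint $\iota$, given on fibers by products of the $\iota_M$. Composition with $\iota$ is then a fully faithful right adjoint to composition with $\varphi$ on categories of sections. For $A\in\Fun(\cC,\CAlg)$ we regard $\iota A$ as a lift $\cJ\to\cX$ of $j$. Its restriction to $\{M\}\times\bF_*$ is the commutative algebra $\iota_MA(M)$ in $\Sp_M$.

\section{Extending from connected groupoids}\label{sec:extend}

Call $H\colon\cJ\to\cS$ \emph{Segal} if $H(M,-)$ is a commutative monoid for every $M$, that is, if the inert maps induce equivalences $H(M,S_+)\simeq\prod_SH(M,1_+)$. For $X\in\cB$ the functor
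\[
Q_X=\Map_\cB(X,j(-))
\]
is Segal. Indeed, a span $X\leftarrow Z\to M\times S$ is an $S$-indexed family of spans from $X$ to $M$. The monoid structure is disjoint union of spans. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:free}
The functor $Q_X$ is freely generated by the maps $\bar f$. That is, for every Segal $H$, evaluation at the $\bar f$ is an equivalence
\[
\Nat(Q_X,H)\xrightarrow{\ \simeq\ }\lim_{(f\colon M\to X)\in\cO_X^\simeq}H(M,1_+).
\]
\end{lemma}

\begin{proof}
Segal functors are functors from $\cC$ to commutative monoids in $\cS$. The forgetful functor from these to $\Fun(\cO_X^\simeq,\cS)$ has a left adjoint: left Kan extend to $\cC$, then take free commutative monoids objectwise. So we must show that, for each $N\in\cC$, the map
\[
P(N):=\colim_{(f\colon M\to X)\in\cO_X^\simeq}\Map_\cC(M,N)\longrightarrow\Map_\cB(X,N),
\qquad(f,v)\mapsto v\circ\bar f,
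\]
exhibits its target as the free commutative monoid on $P(N)$.

The space $P(N)$ classifies diagrams $X\xleftarrow{f}M\xleftarrow{q}Z\xrightarrow{g}N$ with $M,Z\in\cG_\cF$, $f$ faithful, $q$ full and $g\in\cN$. The map above composes $f$ with $q$. Every map $Z\to X$ from a connected groupoid factors, with a contractible space of choices, as a full map followed by a faithful one. The intermediate group is a subgroup of an isotropy group of $X$, and so lies in $\cF$. Hence $P(N)$ is identified with the components of $\Map_\cB(X,N)$ consisting of spans with connected apex.

Finally, a map $Z\to N$ lies in $\bN$ if and only if its restriction to each component of $Z$ lies in $\cN$. So decomposing the apex into components gives $\Map_\cB(X,N)\simeq\coprod_{n\ge0}P(N)^n_{h\Sigma_n}$, as required.
\end{proof}

Next we recall relative right Kan extensions in the form that we need. The following definition and lemma apply to any cocartesian fibration $p\colon\cX\to\cB$ and any functor $j\colon\cJ\to\cB$.

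\begin{mydef}\label{def:universal}
Let $a\colon\cJ\to\cX$ be a lift of $j$, and let $X\in\cB$. For $z$ in the fiber $\cX_X$, let $D_{a,X}(z)$ be the space of sections of the natural transformation
\[
\Map_\cX(z,a(-))\to\Map_\cB(X,j(-))
\]
of functors $\cJ\to\cS$. This defines a presheaf $D_{a,X}$ on $\cX_X$.

A \emph{triple} $(E,a,\epsilon)$ consists of a section $E$ of $p$, a lift $a$ of $j$, and a map of lifts $\epsilon\colon Ej\to a$. It determines a point $u\mapsto\epsilon\circ E(u)$ of $D_{a,X}(E_X)$. The triple is \emph{universal} if this point represents $D_{a,X}$ for every $X$.
\end{mydef}

\begin{lemma}[Lurie]\label{lem:kan}
The functor $(E,a,\epsilon)\mapsto a$ is an equivalence from the category of universal triples to the full subcategory of those lifts $a$ for which every $D_{a,X}$ is representable.
\end{lemma}

\begin{proof}
Let $\cM=\cB\amalg_{\cJ\times\{0\}}(\cJ\times[1])$ be the mapping cylinder of $j$, that is, the cartesian fibration over $[1]$ classified by $j$. Let $r\colon\cM\to\cB$ be the retraction. Triples are the same as lifts of $r$ along $p$, and $a$ is the restriction to the full subcategory $\cJ=\cJ\times\{1\}$. By the dual of \cite[Pr.~4.3.2.15]{HTT}, restriction is an equivalence from the lifts that are $p$-right Kan extended from $\cJ$ to the lifts on $\cJ$ for which the requisite $p$-limits exist. It remains to identify these $p$-limits.

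There is no condition at objects of $\cJ$. At $X\in\cB$ the index category is $\cK=\cJ\times_\cB\cB_{X/}$, the left fibration classified by $\Map_\cB(X,j(-))$. So $D_{a,X}(z)$ is the space of cones on $a|_\cK$ with vertex $z$ that lie over the tautological cone with vertex $X$. Such a cone, with vertex $e$, is a $p$-limit if and only if
\[
\Map_\cX(w,e)\to\Map_\cB(pw,X)\times_{\lim_\cK\Map_\cB(pw,j(-))}\lim_\cK\Map_\cX(w,a(-))
\]
is an equivalence for all $w\in\cX$. On the fibers over $v\colon pw\to X$, this is the map $\Map_{\cX_X}(v_!w,e)\to D_{a,X}(v_!w)$. So the $p$-limit cones are exactly the points that represent $D_{a,X}$.
\end{proof}

We return to our particular $p$ and $j$. Lemma~\ref{lem:free} computes the presheaves $D_{a,X}$.

\begin{prop}\label{prop:compute}
Let $A\in\Fun(\cC,\CAlg)$ and $X\in\cB$. There is an equivalence, natural in $z\in\Sp_X$,
\[
D_{\iota A,X}(z)\simeq\Map(\Phi_Xz,A|_X).
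\]
Given a triple $(E,\iota A,\epsilon)$, let $\epsilon^\flat\colon\Phi E\to A$ be adjoint to $\epsilon$. The point of $D_{\iota A,X}(E_X)$ determined by the triple corresponds to the map $\Phi_XE_X\to A|_X$ whose component at $f\colon M\to X$ is
\begin{equation}\label{eq:component}
\Phi^Mf^*E_X\to\Phi^ME_M\xrightarrow{\epsilon^\flat}A(M).
\end{equation}
\end{prop}

\begin{proof}
Put $H=\Map_\cX(z,\iota A(-))$. As $p$ is cocartesian, the fiber of $H(M,S_+)\to Q_X(M,S_+)$ over a family $(u_s\colon X\to M)_{s\in S}$ is
\[
\prod_{s\in S}\Map_{\Sp_M}\bigl((u_s)_!z,\iota_MA(M)\bigr).
\]
Since $Q_X$ is Segal, it follows that $H$ is Segal.

By definition, $D_{\iota A,X}(z)$ is the fiber of $\Nat(Q_X,H)\to\Nat(Q_X,Q_X)$ over the identity. Applying Lemma~\ref{lem:free} to both $H$ and $Q_X$, we find that evaluation at the $\bar f$ gives
\begin{align*}
D_{\iota A,X}(z)&\simeq\lim_{f\in\cO_X^\simeq}\Map_{\Sp_M}\bigl(f^*z,\iota_MA(M)\bigr)\\
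&\simeq\lim_{f\in\cO_X^\simeq}\Map_{\Sp}\bigl(\Phi^Mf^*z,A(M)\bigr)=\Map(\Phi_Xz,A|_X).
\end{align*}
The point $u\mapsto\epsilon\circ E(u)$ evaluates at $\bar f$ to $f^*E_X\to E_M\to\iota_MA(M)$, which is adjoint to \eqref{eq:component}.
\end{proof}

\section{The rational equivalence}\label{sec:rational}

So far no primes have been inverted. They enter only through the classical splitting of $G$-spectra away from $|G|$; see \cite[App.~A]{GM} and \cite[Th.~1.1]{Wim}. We include a short proof, so that no comparison between models of the Weyl group actions is needed.

\begin{prop}\label{prop:split}
Suppose that the orders of the isotropy groups of $X$ are units in $R$, and that $B\colon\cO_X^\simeq\to\Sp$ has $R$-local values. Then the presheaf $\Map(\Phi_X(-),B)$ on $\Sp_X$ is representable. A map $\Phi_Xe\to B$ represents it if and only if that map is an equivalence.
\end{prop}

\begin{proof}
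The functor $\Phi_X$ preserves colimits, so it has a right adjoint $\Psi_X$. It is conservative by (\ref{P2}). So it suffices to show that the counit $\Phi_X\Psi_XB\to B$ is an equivalence. Diagrams with this property are closed under finite products and retracts.

For $f\colon M\to X$ in $\cO_X^\simeq$ and a spectrum $C$, let $C^f$ be the coinduced diagram $g\mapsto\prod_{\Iso(g,f)}C$. Consider the unit $B\to\prod_{[f]}B(f)^f$, where the product runs over isomorphism classes. Following it by the transfer gives an endomorphism of $B$ that is multiplication by $|\Aut(f)|$ at $f$. As $\Aut(f)$ is a Weyl group, this endomorphism is invertible. So $B$ is a retract of the product, and we may assume $B=C^f$.

Composing right adjoints gives $\Psi_X(C^f)=f_*\iota_MC$. For $g\colon N\to X$ in $\cO_X^\simeq$, (\ref{P4}) gives
\[
\Phi^Ng^*f_*\iota_MC\simeq\prod_Z\Phi^N(Z\to N)_*(Z\to M)^*\iota_MC,
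\]
where $Z$ runs over the components of $N\times_XM$. By (\ref{P1}), a factor vanishes unless both projections from $Z$ are equivalences. The remaining components are the graphs of the isomorphisms $g\simeq f$. Each contributes $\Phi^M\iota_MC\simeq C$, and the projections to these factors are the components of the counit at $g$.
\end{proof}

Together with Proposition~\ref{prop:functor}, the next result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rational}
If the order of each group in $\cF$ is a unit in $R$, then $\Phi\colon\UCom^\cN_{\cF,R}\to\Fun(\cC,\CAlg_R)$ is an equivalence.
\end{theorem}

\begin{proof}
Consider the category of data $(E,A,\epsilon^\flat)$, where $E$ is any section of $p$, $A\in\Fun(\cC,\CAlg_R)$, and $\epsilon^\flat\colon\Phi E\to A$. As $\iota$ is a fully faithful right adjoint, these data form a full subcategory of the category of triples, via $a=\iota A$. Let $\cT$ be the full subcategory of those that are universal.

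By Propositions~\ref{prop:compute} and~\ref{prop:split}, every $D_{\iota A,X}$ is representable. So by Lemma~\ref{lem:kan} the projection
\[
\cT\to\Fun(\cC,\CAlg_R),\qquad(E,A,\epsilon^\flat)\mapsto A,
\]
is an equivalence. The same two propositions show that $(E,A,\epsilon^\flat)$ lies in $\cT$ if and only if \eqref{eq:component} is an equivalence for all $X\in\cB$ and $f\in\cO_X^\simeq$.

We claim that this happens exactly when $E\in\UCom^\cN_{\cF,R}$ and $\epsilon^\flat$ is an equivalence. These conditions are clearly sufficient. Conversely, suppose that all the maps \eqref{eq:component} are equivalences. Taking $f=\id_M$ shows that $\epsilon^\flat\colon\Phi^ME_M\to A(M)$ is an equivalence for each connected $M$. Hence so is $\Phi^Mf^*E_X\to\Phi^ME_M$, for all $X$ and all $f\in\cO_X^\simeq$. Now let $g\colon Y\to X$ be faithful and let $(f\colon M\to Y)\in\cO_Y^\simeq$. In
\[
\Phi^Mf^*g^*E_X\to\Phi^Mf^*E_Y\to\Phi^ME_M
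\]
the second map and the composite are equivalences, and therefore so is the first. By (\ref{P2}), $g^*E_X\to E_Y$ is an equivalence. Thus $E\in\UCom^\cN_\cF$. Then $\epsilon^\flat$ is a map in $\Fun(\cC,\CAlg)$ that is an equivalence on underlying spectra. So it is an equivalence, and $E$ is $R$-local. This proves the claim.

By the claim, $E\mapsto(E,\Phi E,\id)$ is an equivalence $\UCom^\cN_{\cF,R}\to\cT$. Its composite with the projection above is $\Phi$.
\end{proof}

\begin{remark}
The proof describes the inverse. The ring corresponding to $A$ has underlying $G$-spectrum
\[
\Psi_{BG}(A|_{BG})\simeq\prod_{(H)}\bigl(\mathrm{coind}_H^G\,\iota_{BH}A(BH)\bigr)^{hW_GH},
\]
and the Kan extension supplies its norms and inflations.
\end{remark}

\section{Two variants}\label{sec:variants}

The shape of the index categories mattered only in Lemma~\ref{lem:free}. Changing them gives two further known results, whose history is discussed in \cite[\S6]{BDL}.

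\begin{remark}[Global spectra]
Replace $j$ by the inclusion $\cE_\cF^\op\to\cG_\cF^\op$, and replace $\CAlg$ by $\Sp$. The sections as in Definition~\ref{def:ucom} are then the $\cF$-global spectra \cite{LNP}. All spans now have connected apex, so $Q_X$ is the functor $P$ in the proof of Lemma~\ref{lem:free}. That lemma therefore holds for every $H\colon\cE_\cF^\op\to\cS$, with no Segal condition. The rest of the proof is unchanged. It identifies $R$-local $\cF$-global spectra with diagrams of $R$-local spectra on $\cE_\cF^\op$, provided $R$ inverts the orders of the groups in $\cF$. Results of this form are due to Schwede, Wimmer, and Barrero--Barthel--Pol--Strickland--Williamson.
\end{remark}

\begin{remark}[A fixed group]
Let $\cI$ be a wide subcategory of the orbit category of $G$ whose finite coproduct completion $\bI$ is stable under pullback in the category $\bF_G$ of finite $G$-sets. Take $\cB=\Span(\bF_G,\bF_G,\bI)$ and $\cC=\cI$, and pull back $\Sp_\bullet$ and Lemma~\ref{lem:natural} along the action groupoid functor. Lemma~\ref{lem:free} holds again, since a span $X\leftarrow Z\to N$ with $Z$ an orbit is just an orbit over $X$ together with a map in $\cI$. So if $|G|\in R^\times$, then $R$-local $\cI$-normed $G$-ring spectra are equivalent to $\Fun(\cI,\CAlg_R)$. This is due to Wimmer \cite{Wim} when all norms are allowed, and to Tigilauri and \cite{BDL} in general.
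\end{remark}

\end{document}
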